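\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}

\title[Ellipticity of conic and quadric bundles]{Algebraic ellipticity of conic and quadric bundles with small discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every smooth conic bundle over $\PP^n$ with discriminant of
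degree at most eight is algebraically elliptic. The discriminant may be
singular, and no second conic bundle structure is needed. Over $\PP^2$ this
is the whole range of degrees in which unirationality is known. For quadric
bundles of relative dimension $m$ the bound becomes $3m+5$. Ellipticity
persists on all smooth complete varieties mapping birationally onto these
bundles. As applications, we obtain ellipticity of all smooth Fano threefolds
of Picard number at least two outside Mori--Mukai family~$2.1$, and of all
smooth complete intersections of three quadrics of dimension at least three.
\end{abstract}
\maketitle

\section*{Introduction}
Varieties are irreducible and defined over $\CC$. A spray on a smooth variety
$X$ is a morphism from an algebraic vector bundle $E$ over $X$ to $X$ that
sends each $0_x$ to $x$. Following Gromov \cite{Gro}, one calls $X$
\emph{algebraically elliptic} if some spray restricts on every fiber $E_x$
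to a submersion at $0_x$. Such a variety is unirational, and Gromov asked
about the converse for complete $X$. The answer is affirmative for rational
varieties \cite{Ban,Kal}, cubic hypersurfaces \cite{KZcubic}, quartic double
spaces \cite{DKZa}, and double covers of $(\PP^1)^3$ branched in tridegree
$(2,2,2)$ \cite{DKZb}.

Our starting point is Zaidenberg's theorem \cite[Theorem~1]{Za} on threefolds
with two conic bundle structures. Apart from rational cases, it concerns the
Fano threefolds of Mori--Mukai family~$2.6$. It gives ellipticity of a
\emph{general} hypersurface of bidegree $(2,2)$ in $\PP^2\times\PP^2$, and of
those smooth double covers of the incidence threefold in this family whose two
discriminants are smooth. All of these are conic bundles over $\PP^2$ with
sextic discriminant. The sequel \cite{Zb} treats smooth double covers of
$\PP^m\times\PP^n$ branched in bidegree $(2,2)$, again by means of two quadric
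fibrations, as well as general ordinary Gushel--Mukai fourfolds. We prove that
one fibration suffices, in a larger range of degrees and without any
genericity assumption.

A \emph{quadric bundle} $f:X\to\PP^n$ of relative dimension $m\ge1$ is the
zero divisor $X\subset\PP(\EE)$ of a quadratic form $q:\EE\to\OO(l)$, where
$\EE$ is a vector bundle of rank $m+2$ and $q_b\ne0$ for all $b\in\PP^n$.
Here $\PP(\EE)$ parametrizes lines. The \emph{discriminant} $\Delta$ is the
divisor of $\det q$. We call the bundle \emph{smooth} if its total space is
smooth. The case $m=1$ includes every conic bundle over $\PP^n$ in the sense
of \cite{Za}, through the relative anticanonical embedding.

\begin{mainresult}\label{main}
Let $f:X\to\PP^n$, $n\ge1$, be a smooth quadric bundle of relative dimension
$m\ge1$ with $\deg\Delta\le 3m+5$.
\begin{enumerate}
\item The variety $X$ is algebraically elliptic. In particular, every smooth
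conic bundle over $\PP^n$ with $\deg\Delta\le8$ is algebraically elliptic.
\item Let $X'$ be a smooth complete variety with a dominant morphism to $X$
such that $\CC(X')$ is purely transcendental over $\CC(X)$, for instance a
birational morphism. Then $X'$ is algebraically elliptic.
\end{enumerate}
\end{mainresult}

\begin{mainresult}\label{applications}
The following varieties are algebraically elliptic.
\begin{enumerate}
\item Every smooth hypersurface of bidegree $(2,2)$ in $\PP^a\times\PP^b$,
where $1\le a\le b$ and $b\ge2$.
\item Every smooth Fano threefold of Picard number at least two that does not
belong to family~$2.1$. This includes all smooth members of family~$2.6$.
\item Every smooth complete intersection of three quadrics of dimension at
least three.
\end{enumerate}
\end{mainresult}

Conic bundles over $\PP^2$ with $\deg\Delta\le8$ are unirational by Koll\'ar
and Mella \cite{KM}; see \cite{Mas} for quadric bundles. To our knowledge,
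unirationality of the general conic bundle over $\PP^2$ is open in each degree
$\ge9$, and it is expected to fail in large degree \cite{DJR,Pro}. Raising the
bound eight in Theorem~\ref{main} would therefore require a new unirationality
theorem. Earlier results on ellipticity of blowups are in \cite{LT,KKT}.

The proof of Theorem~\ref{main} has two independent parts. Call a variety
\emph{uniform} if each of its points can be carried into any dense open set by
a birational self-map that is biregular near the point. In
Section~\ref{sec:criterion} we show that a smooth projective uniform variety
is elliptic as soon as it has a rational spray dominating at one point. This
extends the criteria for uniformly rational varieties \cite{AKZ} and for
varieties with a moving family of involutions \cite[Proposition~2.3]{DKZa}.
To reach the varieties $X'$, we prove a relative version of Banecki's local
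retraction theorem \cite{Ban}.

In Section~\ref{sec:bundles} we verify the hypotheses of this criterion. Given
$x\in X$, we take a general line $\ell$ through $f(x)$ and a further point
$p\in\ell$. Strong approximation puts the quadratic form over
$\ell\setminus\{p\}$ into a normal form adapted to $x$. All lines through $p$
have the same quadric over $p$, and this lets us extend the degree bounds of
the normal form to the neighboring lines. A neighborhood of $x$ then becomes
an open subset of a smooth family of plane cubics with a section. Inversion on
these cubics takes $x$ to a point over a general point of $\ell$. For $m=1$
the cubics form the anticanonical pencil of a conic bundle surface of degree
one, which is central in \cite{KM}, and the inversion is the Bertini
involution. The idea of transporting sprays by birational involutions comes
from \cite{KZcubic,DKZa,Za}.

Theorem~\ref{applications} is deduced in Section~\ref{sec:applications}.

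\section{Sprays on uniform varieties}\label{sec:criterion}

\begin{definition}
Let $X$ be a smooth variety. We write $x\sim y$ if there is an isomorphism
between Zariski neighborhoods of $x$ and $y$ in $X$ sending $x$ to $y$. Thus
$X$ is uniform if and only if every equivalence class is Zariski dense.

A \emph{spray germ} at $x$ is a rational map $s:X\times\Aff^1\dasharrow X$,
regular at $(x,0)$, with $s(z,0)=z$ for $z$ near $x$. Its \emph{velocity} is
$\partial_ts(x,0)\in T_xX$. Let $V_x\subset T_xX$ be the span of all these
velocities. We call $X$ \emph{rationally elliptic} if $V_x=T_xX$ for some $x$.
\end{definition}

The last notion is equivalent to that of Kusakabe and Miyazaki \cite{KuM}.
The set of points with $V_x=T_xX$ is open and is a union of equivalence
classes. On a uniform rationally elliptic variety it is therefore everything.

\begin{theorem}\label{thm:criterion}
Let $X$ be a smooth projective variety that is uniform and rationally
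elliptic. Let $X'$ be a smooth complete variety with a dominant morphism to
$X$ such that $\CC(X')$ is purely transcendental over $\CC(X)$. Then $X'$ is
algebraically elliptic. In particular, so is $X$.
\end{theorem}

We shall use the following form of Gromov's localization principle
\cite[Lemma~2.5]{KZcubic}. A smooth variety $X$ is algebraically elliptic if,
for each $x$, the space $T_xX$ is spanned by velocities of spray germs that
are regular on the whole of $U\times\Aff^1$, for some neighborhood $U$ of $x$.

\subsection{Removing indeterminacy}

We use repeatedly that a rational map from a smooth variety to a complete
variety is regular outside a closed subset of codimension at least two. The
next lemma combines the rescaling of rational sprays in \cite[Section~3]{KuM}
with the composition argument of \cite{KZsub}.

\begin{lemma}\label{lem:global}
Let $Y$ be smooth and projective, with $V_y=T_yY$ for all $y$. There are a
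vector bundle $E$ on $Y$ and a rational map $s:E\dasharrow Y$, regular along
the zero section, such that $s(0_y)=y$ and $s|_{E_y}$ is a submersion at
$0_y$ for all $y$.
\end{lemma}
\begin{proof}
Embed $Y$ in a projective space, and let $w$ be the tuple of homogeneous
coordinates. Since $\Pic(Y\times\Aff^1)=\Pic Y$, a spray germ at $y$ has the
form $[\sum_k\sigma_kt^k]$. Here the $\sigma_k$ are tuples of sections of a
line bundle $L$ on $Y$, and the sum vanishes exactly on the indeterminacy
locus. We have $\sigma_0=\gamma w$ for a section $\gamma$ of $L(-1)$ with
$\gamma(y)\ne0$. Let $N$ be the dual of $L(-1)$. Substituting $t=\gamma v$
with $v\in N$, we get the rational map
\[
 s_N:N\dasharrow Y,\qquad
 v\longmapsto\Bigl[w+\sum_{k\ge1}\gamma^{k-1}\sigma_kv^k\Bigr].
\]
It is regular along the entire zero section and is the identity there. At $y$
it has the velocity of the original germ, up to a nonzero factor. By
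quasi-compactness, finitely many such maps have velocities spanning every
tangent space of $Y$.

We combine them one at a time. Suppose that $s:E\dasharrow Y$ is regular along
the zero section and is the identity there. Let $\Omega$ be its domain of
regularity and $p:\Omega\to Y$ the projection. Since $E\setminus\Omega$ has
codimension at least two, $\Pic\Omega=\Pic E=\Pic Y$. Restriction to the zero
section shows that $s^*N\simeq p^*N$. The composite
\[
 E\oplus N\supset p^*N\simeq s^*N\longrightarrow N
 \overset{s_N}{\dasharrow}Y
\]
is again regular along the zero section and is the identity there. The image
of its fiber differential at each zero vector contains those of $s$ and $s_N$.
\end{proof}

We say that $X'$ is a \emph{local retract of $Y$ at $x'\in X'$} if there are
rational maps $i:X'\dasharrow Y$ and $\rho:Y\dasharrow X'$, regular at $x'$
and $i(x')$ respectively, with $\rho\circ i=\id$ near $x'$.

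\begin{proposition}\label{prop:transport}
Let $Y$ be smooth, projective, uniform and rationally elliptic, with
$\dim Y>0$. Suppose that a smooth complete variety $X'$ is a local retract of
$Y$ at $x'$. Then $T_{x'}X'$ is spanned by velocities of spray germs that
extend to morphisms $U'\times\PP^1\to X'$, with $U'$ a neighborhood of $x'$.
\end{proposition}
\begin{proof}
Take $(E,s)$ from Lemma~\ref{lem:global}, and regard $s$ as a rational map on
$\overline E=\PP(E\oplus\OO_Y)$. Let $I\subset\overline E$ be its
indeterminacy locus. Over a dense open subset $Y_1\subset Y$, the fibers of
$I$ have codimension at least two in those of $\overline E$. This subset does
not depend on $i$ and $\rho$. By uniformity we may therefore assume that
$y=i(x')$ lies in $Y_1$.

Let $I'\subset\overline E$ be the indeterminacy locus of $\rho\circ s$. Its
fibers have codimension at least two over a dense open subset $Y_2$. Moreover,
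$I'$ contains no fiber $\overline E_z$. Indeed, $s$ is regular at $0_z$ and
dominant on $E_z$, so it sends a general point of $E_z$ into the domain of
$\rho$. Note also that $0_y\notin I\cup I'$.

\smallskip\noindent\emph{A family of curves in $Y$.}
Let $v\in E_y$ be general. The line in $\overline E_y$ through $0_y$ and $v$
misses $I$, and its image under $s$ meets $Y_2$. Extend $v$ to a nowhere
vanishing section of $E$ on an affine neighborhood $U$ of $y$. As $\PP^1$ is
complete, after shrinking $U$ we obtain a morphism
\[
 G:U\times\PP^1\to Y,\qquad G(z,[t_0:t_1])=s([t_1v(z):t_0]).
\]
With $t=t_1/t_0$, we have $G(z,0)=z$, and $G(y,t)\in Y_2$ for all but finitely
many $t$.

\smallskip\noindent\emph{A perturbation of second order.}
Set $\mathcal F=G^*(E\oplus\OO_Y)$. Choose $k\ge2$ so that
$\mathcal F(k-2)$ is generated by a finite-dimensional space $W$ of global
sections. For $w\in W$ consider the section
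\[
 \sigma_w=(0,t_0^k)+t_1^2w
\]
of $\mathcal F(k)$. Call a vector of $\mathcal F(k)$ \emph{bad} if it is zero
or represents a point of $I'$. This is a closed condition. Over the curve
$C=\{y\}\times(\PP^1\setminus\{0\})$, the bad vectors have codimension at
least one in every fiber, and at least two in all but finitely many. So they
have codimension at least two in $\mathcal F(k)|_C$. The evaluation map
$W\times C\to\mathcal F(k)|_C$, $(w,t)\mapsto\sigma_w(y,t)$, is affine-linear
and surjective on each fiber. Hence the pairs $(w,t)$ with $\sigma_w(y,t)$
bad form a set of dimension less than $\dim W$.

For general $w$, the section $\sigma_w$ thus has no bad value on $C$. Its
value at $(y,0)$ represents $0_y$, so it is not bad either. After shrinking
$U$ there are no bad values at all, and
\[
 G'=(\rho\circ s)\circ[\sigma_w]:U\times\PP^1\longrightarrow X'
\]
is a morphism. Modulo $t^2$, the map $[\sigma_w]$ is $G$ followed by the zero
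section of $E$. Consequently $G'$ agrees with $\rho\circ G$ modulo $t^2$ near
$(y,0)$. Then $(z',t)\mapsto G'(i(z'),t)$ is a spray germ of the required
kind, with velocity $d\rho_y(ds_{0_y}(v))$. These vectors span $T_{x'}X'$,
since $v$ is general and both differentials are surjective.
\end{proof}

\subsection{Local retractions}

The following lemma is a local variant of the presentation lemmas of Lindel,
Ojanguren and Gabber.

\begin{lemma}\label{lem:presentation}
Let $R\to A$ be the homomorphism of local rings at closed points induced by a
smooth morphism of varieties of relative dimension $\nu\ge1$. Let
$a\in\mm_A\setminus\mm_RA$, and let $B$ be the localization of
$R[u_1,\dots,u_\nu]$ at $(\mm_R,u_1,\dots,u_\nu)$. There is a local \'etale
$R$-homomorphism $\theta:B\to A$ such that $B\to A/aA$ is surjective.
\end{lemma}
\begin{proof}
Replacing $a$ by $a^2$, we assume $a\in\mm_A^2$. Choose
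$u_1,\dots,u_\nu\in\mm_A$ inducing regular parameters of $A/\mm_RA$. After a
general linear change, $a\notin(\mm_R,u_1,\dots,u_{\nu-1})A$. Let $R'$ be the
localization of $R[u_1,\dots,u_{\nu-1}]$ at the origin. Then
\[
 A/(a,\mm_{R'})=\CC[u_\nu]/(u_\nu^e),\qquad 2\le e<\infty.
\]
By Zariski's main theorem, $A/aA=C_\nn$ for a finite $R'$-algebra $C$ and a
maximal ideal $\nn$. Write
$C/\mm_{R'}C=\CC[u_\nu]/(u_\nu^e)\times C_2$, and choose $c\in C$ with image
$(u_\nu,1)$. Then $\nn$ is the only maximal ideal of $C$ containing $c$.
Hence $C_\nn$ is finite over the localization $C'$ of the subalgebra $R'[c]$
at $(\mm_{R'},c)$. Since $C_\nn/\mm_{C'}C_\nn=\CC$, Nakayama's lemma shows
that $C'\to C_\nn$ is surjective. Replace $u_\nu$ by a lift of $c$ to $A$.
This changes $u_\nu$ by an element of $(a,\mm_{R'})$, so the new elements
still induce regular parameters of $A/\mm_RA$. They define $\theta$.
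\end{proof}

When $Y$ is an affine space, the next statement is Banecki's theorem
\cite{Ban}. As in his proof, we regularize a rational retraction by
substituting suitable functions into it.

\begin{proposition}\label{prop:retraction}
Let $X'$ and $Y$ be smooth varieties, with $\nu=\dim X'>0$. Let
$\pi:X'\dasharrow Y$ be regular at $x'$, and assume $V_y=T_yY$ for
$y=\pi(x')$. Suppose that some rational map $\lambda:Y\dasharrow X'$ is
regular at a general point of the image of $\pi$ and satisfies
$\lambda\circ\pi=\id$. Then $X'$ is a local retract of $Y\times\Aff^\nu$
at $x'$.
\end{proposition}
\begin{proof}
Composing spray germs whose velocities form a basis of $T_yY$, we get a
rational map $s:Y\times\Aff^{\dim Y}\dasharrow Y$, regular at $(y,0)$, such
that $s(z,0)=z$ and $(z,v)\mapsto(z,s(z,v))$ is \'etale at $(y,0)$. Let $A$ be
the local ring at $(y,0,x')$ of the fiber product
\[
 Z=\{(z,v,z')\mid s(z,v)=\pi(z')\}.
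\]
At this point $Z$ is \'etale over $Y\times X'$. Thus $A$ is smooth of relative
dimension $\nu$ over $R=\OO_{Y,y}$, and $A/\mm_RA$ is a domain containing
$\OO_{X',x'}$. Since $\pi$ is not constant, some coordinate of $v$, say $v_1$,
is nonzero in $A/\mm_RA$.

Embed an affine neighborhood of $x'$ in an affine space with coordinates
$\zeta_k$. By the hypothesis on $\lambda$, we can write
$\lambda^*\zeta_k=f_k/h$ with $f_k,h\in R$ and $\pi^*h\ne0$. In $A$ we have
\[
 h(s(z,v))=\pi^*h,\qquad f_k(s(z,v))=\zeta_k\,\pi^*h.
\]
Apply Lemma~\ref{lem:presentation} to $a=v_1\pi^*h$. It provides
$\theta:B\to A$, where $B$ is the local ring of $Y\times\Aff^\nu$ at $(y,0)$.
Choose a tuple $v'$ of elements of $\mm_B$ with $\theta(v')\equiv v\pmod a$.
The elements $H=h(s(z,v'))$ and $F_k=f_k(s(z,v'))$ of $B$ satisfy
\[
 \theta(H)\in(1+v_1A)\,\pi^*h,\qquad
 \theta(F_k)\in(\zeta_k+v_1A)\,\pi^*h.
\]
So $H\ne0$, and $\theta(H)$ divides $\theta(F_k)$. As $\theta$ is faithfully
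flat, $\rho_k=F_k/H$ lies in $B$. Moreover,
$\theta(\rho_k)\equiv\zeta_k\pmod{v_1}$.

The $\rho_k$ satisfy the equations of $X'$, because the $f_k/h$ do. They
define a map $\rho:Y\times\Aff^\nu\dasharrow X'$ regular at $(y,0)$. Let $i$
be the section $z'\mapsto(\pi(z'),0,z')$ of $Z$, followed by the map to
$Y\times\Aff^\nu$ induced by $\theta$. Since $v_1$ vanishes on this section,
$i^*\rho_k=\zeta_k$. Thus $\rho\circ i=\id$ near $x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume $\nu=\dim X'>0$. Let $\varphi:X'\to X$ be the given morphism
and let $x'\in X'$. Write algebraically independent generators of $\CC(X')$
over $\CC(X)$ as $p_1/p_0,\dots,p_k/p_0$, where $k\ge0$, all $p_j$ lie in
$\OO_{X',x'}$, and $p_0\ne0$. The map
\[
 \pi=(\varphi,p_0,\dots,p_k):X'\dasharrow X\times\Aff^{k+1}
\]
is regular at $x'$. The $X$-coordinate and the ratios $p_j/p_0$ recover a
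general point of $X'$, so $\pi$ has a left inverse as in
Proposition~\ref{prop:retraction}. Hence $X'$ is a local retract at $x'$ of
$X\times\PP^{k+1}\times\PP^\nu$. This product is uniform and rationally
elliptic. Proposition~\ref{prop:transport} and the localization principle
finish the proof.
\end{proof}

\section{Quadric bundles over a projective space}\label{sec:bundles}

Together with Theorem~\ref{thm:criterion}, the following result proves both
parts of Theorem~\ref{main}.

\begin{theorem}\label{thm:bundles}
A smooth quadric bundle $f:X\to\PP^n$ of relative dimension $m\ge1$ with
$\deg\Delta\le3m+5$ is uniform and rationally elliptic.
\end{theorem}

We put $r=m+2\ge3$ and $d=\deg\Delta$, so that $d\le3r-1$. We denote the
symmetric bilinear form of $q$ by $\langle\,,\rangle$, its kernel at
$b\in\PP^n$ by $K_b$, and the fiber $f^{-1}(b)$ by $X_b$. Then
$\dim K_b\le r-1$. The same letter will denote a point of $X_b$ and a vector
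representing it.

\subsection{Fibers and general lines}

\begin{lemma}\label{lem:vertical}
Let $x\in X_b\setminus\PP(K_b)$. Then $x\sim y$ for every $y\in X_b$ with
$\langle x,y\rangle\ne0$, and such points $y$ exist. Moreover,
$\ker df_x\subset V_x$.
\end{lemma}
\begin{proof}
An isotropic vector outside the kernel lies in a hyperbolic plane, so $y$
exists. Trivialize $\EE$ and $\OO(l)$ near $b$. A constant vector $c$ with
$q_b(c)\ne0$ defines the fiberwise reflection
$R_c(z)=z-2\langle z,c\rangle c/q(c)$, which is biregular over a neighborhood
of $b$. For $c=x-y$ it exchanges $x$ and $y$.

A vector of $\ker df_x$ is represented by some $\xi$ with
$\langle x,\xi\rangle=0$. Then $x+t\xi$ is isotropic modulo $t^2$, whence
$R_{c+t\xi}(y)\equiv x+t\xi\pmod{t^2}$. So the spray germ
$(z,t)\mapsto R_{c+t\xi}R_c(z)$ has velocity $\xi$ at $x$.
\end{proof}

If $\ell$ is a line through $b$, we write $\dot q$ for the derivative of
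$q|_\ell$ at $b$, restricted to $K_b$. Up to a nonzero factor, it is
independent of the trivializations and of the parameter on $\ell$.

\begin{lemma}\label{lem:line}
Let $b\in\PP^n$ and $k=\dim K_b$. For a general line $\ell$ through $b$, the
section $\det q|_\ell$ vanishes to order exactly $k$ at $b$, and its other
zeros are simple. If a point $x\in\PP(K_b)$ is given, then also
$\dot q(x)\ne0$ for general $\ell$.
\end{lemma}
\begin{proof}
At a point of $\PP(K_b)$ the derivatives of $q$ along the fiber vanish. As $X$
is smooth, the forms $\partial_\xi q|_{K_b}$, $\xi\in T_b\PP^n$, have no common
zero in $\PP(K_b)$. By Bertini's theorem a general one is nondegenerate, and
it does not vanish at $x$. In a parameter $t$ on $\ell$ centered at $b$, block
expansion gives
\[
 \det q|_\ell=\kappa\,t^k\det\dot q+O(t^{k+1}),\qquad\kappa\ne0.
\]
This proves the assertions at $b$.

Apply generic smoothness to the map $X\setminus X_b\to\PP^{n-1}$ given by
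projection from $b$. It shows that the scheme $f^{-1}(\ell\setminus\{b\})$ is
smooth for general $\ell$. At any $b'\in\ell\setminus\{b\}$, the form $\dot q$
then has no zero in $\PP(K_{b'})$. Hence $\dim K_{b'}\le1$, and the same
expansion shows that $\det q|_\ell$ has at most a simple zero at $b'$.
\end{proof}

\subsection{A normal form over the affine line}

\begin{definition}
Let $k\ge0$, and let $P\in\CC[t]$ be squarefree with $P(0)\ne0$. A
\emph{lattice of type $(k,P)$} is a free $\CC[t]$-module $N$ of rank $r$ with
a quadratic form $q$ such that $\det q\in\CC^*t^kP$ and the kernel of $q$ on
$N/tN$ has dimension $k$. A \emph{marking} is an isotropic line
$\CC x\subset N/tN$. When $k>0$, we require in addition that $x$ lie in the
kernel and that $\dot q(x)\ne0$.
\end{definition}

We shall use strong approximation in the following form, a special case of
\cite[Th\'eor\`eme~3.6]{CT}. If $G$ is a semisimple group over $F=\CC(t)$,
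not necessarily simply connected, then $G(F)$ is dense in the restricted
product of the groups $G(F_\alpha)$, where $\alpha\in\CC$ and
$F_\alpha=\CC((t-\alpha))$.

\begin{lemma}\label{lem:classification}
Any two marked lattices $N,N'$ of the same type are isometric by an isometry
respecting the markings.
\end{lemma}
\begin{proof}
By Tsen's theorem, every nondegenerate form of rank at least two over $F$
represents $1$. Thus $N\otimes F$ and $N'\otimes F$ are both isometric to
$\diag(1,\dots,1,t^kP)$. We identify them with one quadratic space $W$.

Let $N_\alpha,N'_\alpha$ be the completions at $\alpha\in\CC$. Over
$\CC[[t-\alpha]]$ every form is diagonalizable and every unit is a square.
For $\alpha\ne0$, both completions are therefore $\diag(1,\dots,1,P)$. For
$\alpha=0$, both are $\diag(1,\dots,1,t,\dots,t)$, with $k$ entries equal to
$t$. The group $O_{r-k}(\CC)\times O_k(\CC)$ acts on this last form, and it is
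transitive on markings by Witt's theorem. Each marking $\CC x$ is preserved by
a reflection in this group. For $k>0$ take the reflection in $x$. For $k=0$
take the reflection in a nonisotropic vector of $x^\perp$, which exists since
$r\ge3$.

Adjusting determinants by reflections, we find
$\gamma_\alpha\in SO(W)(F_\alpha)$ with $\gamma_\alpha N_\alpha=N'_\alpha$,
such that $\gamma_0$ respects the markings and $\gamma_\alpha=1$ for almost
all $\alpha$. The group $SO(W)$ is semisimple. Strong approximation gives
$\gamma\in SO(W)(F)$ such that $\gamma_\alpha^{-1}\gamma$ preserves $N_\alpha$
for every $\alpha$, and $\gamma_0^{-1}\gamma$ acts trivially on $N/tN$. Then
$\gamma N=N'$, and $\gamma$ respects the markings.
\end{proof}

We call a basis $e_0,\dots,e_{r-1}$ of a quadratic module over a polynomial
ring in $t$ \emph{cubic} if
\begin{equation}\label{eq:cubic}
 \deg_t q(e_0)\le1,\qquad \deg_t\langle e_0,e_j\rangle\le2,\qquad
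 \deg_t\langle e_i,e_j\rangle\le3\qquad(i,j\ge1).
\end{equation}

\begin{lemma}\label{lem:normal}
Let $N$ be a marked lattice of type $(k,P)$, with $k\le r-1$ and
$k+\deg P\le3r-2$. Let $\tau\in\CC$ be such that $c=t^4+t^2-\tau t$ has four
distinct roots. Then $N$ has a cubic basis such that $e_1$ spans the marking
modulo $t$ and
\begin{equation}\label{eq:curve}
 q(ze_0+e_1)=z^2+2t^2z-t^2+\tau t.
\end{equation}
\end{lemma}
\begin{proof}
The condition on $\tau$ excludes three values, among them $0$. By the two
inequalities, we can distribute the linear factors of $t^kP$ so that
\[
 t^kP=D\,D_3\cdots D_{r-1},\qquad \deg D\le7,\quad\deg D_j\le3,
\]
with $\operatorname{ord}_0D=\min(k,2)$ and $\operatorname{ord}_0D_j\le1$.
Interpolation at the roots of $c$ gives a polynomial $h$ of degree at most
three with $h^2\equiv D\pmod c$. The polynomial $g=(h^2-D)/c$ also has degree
at most three. In coordinates $(z,y_1,\dots,y_{r-1})$, consider the form
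\[
 q'=(z+t^2y_1)^2-(cy_1^2+2hy_1y_2+gy_2^2)+\sum_{j=3}^{r-1}D_jy_j^2.
\]
The terms $t^4y_1^2$ cancel, so the coordinate basis is cubic and satisfies
\eqref{eq:curve}. The determinant of $q'$ is
$(cg-h^2)D_3\cdots D_{r-1}=-t^kP$.

The vector $e_1$ is isotropic at $t=0$, so it is a marking if $k=0$. Suppose
$k>0$. Then $h(0)=0$, and $c$ has a simple zero at $0$. The identity
$cg=h^2-D$ shows that $g(0)=0$ exactly when $t^2$ divides $D$. Hence the
binary form in $y_1,y_2$ has corank $\min(k,2)$ at $0$, and $q'$ has corank
$k$ there. The vector $e_1$ lies in the kernel, and $\dot q'(e_1)=\tau\ne0$.

In both cases $q'$ is a lattice of type $(k,P)$ marked by $e_1$.
Lemma~\ref{lem:classification} identifies it with $N$.
\end{proof}

\subsection{Extension to the neighboring lines}

\begin{notation}\label{not:family}
Fix $x\in X_b$, and assume that either $K_b=0$ or $x\in\PP(K_b)$. Let $\ell$
be a line as in Lemma~\ref{lem:line}. If $d\le3r-2$, choose
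$p\in\ell\setminus(\Delta\cup\{b\})$ and put $\epsilon=0$. If $d=3r-1$,
choose $p\in(\ell\cap\Delta)\setminus\{b\}$ and put $\epsilon=1$. The latter
choice is possible because $k\le r-1<d$. In both cases $\epsilon$ is the
corank of $q_p$ and the order of $\det q|_\ell$ at $p$.

Take coordinates with $b=[1:0:\dots:0]$ and $p=[0:\dots:0:1]$. The morphism
\[
 \mu:\Aff^{n-1}\times\PP^1\to\PP^n,\qquad
 (a,[t_0:t_1])\longmapsto[t_0:t_0a:t_1],
\]
identifies $\Aff^{n-1}\times\Aff^1$ with an affine chart, and
$\{0\}\times\PP^1$ with $\ell$. It contracts the divisor $t=\infty$ to $p$,
where $t=t_1/t_0$. Let $(R,\mm)$ be the local ring of $\Aff^{n-1}$ at $0$, and
set
\[
 M=H^0(\Aff^1_R,\mu^*\EE),\qquad N=M/\mm M.
\]
Trivializing $\OO(l)$ by $t_0^l$, we view $q$ as a form $M\to R[t]$. By
Lemma~\ref{lem:line}, $N$ is a lattice of some type $(k,P)$, marked by $x$,
with $k+\deg P=d-\epsilon\le3r-2$. So Lemma~\ref{lem:normal} applies to it.
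\end{notation}

\begin{lemma}\label{lem:lifting}
Every cubic basis $e_0,\dots,e_{r-1}$ of $N$ lifts to a cubic basis of $M$.
\end{lemma}
\begin{proof}
Put $u=1/t$. Let $\widehat\EE$ be the completion of $\mu^*\EE$ along the
section $u=0$ of $\PP^1_R$. This is a free $R[[u]]$-module, on which $u^lq$
takes values in $R[[u]]$.

\smallskip\noindent\emph{The form is constant at infinity.}
Since $\mu$ contracts this section to $p$, the reduction of $u^lq$ modulo $u$
is $q_p\otimes_\CC R$. Elements of $1+uR[[u]]$ are squares, so an orthonormal
family of $r-\epsilon$ vectors for $q_p$ lifts to one for $u^lq$. If
$\epsilon=0$, put $\varpi=u$. If $\epsilon=1$, let $\varpi$ be the value of
$u^lq$ on a generator of the orthogonal complement of this family. In that
case $\varpi\in uR[[u]]$, and its reduction modulo $\mm$ has a simple zero,
as $\det q|_\ell$ does at $p$. In both cases $\varpi/u$ is a unit. Thus
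$R[[u]]=R[[\varpi]]$, and $\widehat\EE$ has a basis in which
\[
 u^lq=\diag(1,\dots,1,\varpi^\epsilon).
\]

Let $\Lambda\subset\widehat\EE[1/u]$ be the $\CC((\varpi))$-span of this
basis. Reduction modulo $\mm$ maps $\CC((\varpi))$ bijectively onto
$\CC((u))$, preserving orders. It also maps $\Lambda$ bijectively onto
$N\otimes\CC((u))$. Let $e'_0,\dots,e'_{r-1}\in\Lambda$ be the vectors that
reduce to $te_0,e_1,\dots,e_{r-1}$. They form a basis of $\widehat\EE[1/u]$.
Each element $u^l\langle e'_i,e'_j\rangle$ belongs to $\CC((\varpi))$, and by
\eqref{eq:cubic} its reduction has order at least $l-3$. It therefore lies in
$\varpi^{l-3}\CC[[\varpi]]$. Hence the $R[[u]]$-span $L$ of the $e'_i$
satisfies
\begin{equation}\label{eq:integral}
 \langle L,L\rangle\subset t^3R[[u]].
\end{equation}

\smallskip\noindent\emph{Modifying the bundle at infinity.}
Choose $\nu$ with $u^\nu\widehat\EE\subset L\subset u^{-\nu}\widehat\EE$, and
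define a sheaf on $\PP^1_R$ by
\[
 \EE'=\ker\bigl(\mu^*\EE(\nu\infty)\longrightarrow
 u^{-\nu}\widehat\EE/L\bigr).
\]
It equals $\mu^*\EE$ on $\Aff^1_R$, and its completion at infinity is the free
module $L$. So $\EE'$ is a vector bundle. By the choice of $L$, its
restriction to the closed fiber is
\[
 \OO(\infty)e_0\oplus\OO e_1\oplus\dots\oplus\OO e_{r-1}.
\]
Both this bundle and its twist by $\OO(-\infty)$ have vanishing $H^1$. By
cohomology and base change, $e_0$ lifts to a section $\tilde e_0$ of
$\EE'(-\infty)$, and each $e_j$ with $j\ge1$ lifts to a section $\tilde e_j$
of $\EE'$. The resulting map $\OO(\infty)\oplus\OO^{r-1}\to\EE'$ is an
isomorphism on the closed fiber, hence on all of $\PP^1_R$. So the
$\tilde e_j$ form a basis of $M$. As $\tilde e_0\in uL$ and $\tilde e_j\in L$,
the bounds \eqref{eq:cubic} follow from \eqref{eq:integral}.
\end{proof}

\subsection{A family of plane cubics through the given point}

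\begin{proposition}\label{prop:involution}
Let $x$, $b$ and $\ell$ be as in Notation~\ref{not:family}. For all but
finitely many $b'\in\ell$ there is a point $x'\in X_{b'}$ with $x\sim x'$.
If $K_b=0$, then moreover $T_b\ell\subset df_x(V_x)$.
\end{proposition}
\begin{proof}
Take $\tau$ as in Lemma~\ref{lem:normal}, with $P(\tau)\ne0$. Let $b'\in\ell$
be the point $t=\tau$. Lift the basis of Lemma~\ref{lem:normal} to a cubic
basis $\tilde e_0,\dots,\tilde e_{r-1}$ of $M$. It trivializes $\EE$ over
$B\times\Aff^1$ for some neighborhood $B$ of $0$ in $\Aff^{n-1}$. Put
$T=B\times\Aff^{r-2}$, with coordinates $(a,y_2,\dots,y_{r-1})$. The equation
\[
 q\bigl(z\tilde e_0+\tilde e_1+y_2\tilde e_2+\dots
        +y_{r-1}\tilde e_{r-1}\bigr)=0
\]
in $T\times\Aff^2_{t,z}$ defines an open subset $X^\circ$ of $X$, in which $x$
is the origin. By \eqref{eq:cubic}, this equation has total degree at most
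three in $(t,z)$ and has no term $z^3$. Homogenizing it, we obtain a family
$\mathcal C\subset T\times\PP^2$. This family has the section
$O=[0:1:0]$, in the coordinates $[t:z:1]$.

By \eqref{eq:curve}, the fiber $\Gamma$ over $0\in T$ is the cubic with affine
equation
\[
 z^2+2t^2z-t^2+\tau t=0,\qquad\text{that is,}\qquad (z+t^2)^2=c(t).
\]
It is irreducible of geometric genus one, hence smooth. We shrink $T$ about
$0$, and $X^\circ$ accordingly, so that $\mathcal C\to T$ is an elliptic
scheme with zero section $O$. Let $\iota$ be its inversion. This is a
biregular involution of $\mathcal C$, and $X^\circ$ is open in $\mathcal C$.

The line at infinity cuts $\Gamma$ in $2O+O'$, where $O'=[1:0:0]$. So $\iota$
exchanges the two residual points of $\Gamma$ on each line through $O'$. For
the line $z=0$ these points are
\[
 x:\ (t,z)=(0,0)\qquad\text{and}\qquad x':\ (t,z)=(\tau,0).
\]
Both lie in $X^\circ$. Thus $x\sim x'$ and $f(x')=b'$.

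Suppose now that $K_b=0$. Then $f$ is smooth at $x$ and $x'$, and so is
$S=f^{-1}(\ell)$. Since $\iota$ preserves the coordinate $a$, its differential
identifies $T_xS$ with $T_{x'}S$. The tangent line to $\Gamma$ at $x$ is
$t=0$, so it lies in $\ker df_x$. The tangent line at $x'$ does not lie in
$\ker df_{x'}$, because there the $z$-derivative of the equation is
$2\tau^2\ne0$. As $\iota$ preserves $\Gamma$, the hyperplanes $\ker df_x$ and
$d\iota(\ker df_{x'})$ of $T_xS$ are distinct. The second one therefore
projects onto $T_b\ell$. It lies in $V_x$, by Lemma~\ref{lem:vertical} at $x'$
and conjugation of spray germs by $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Let $x$ lie on a smooth fiber $X_b$. By Lemma~\ref{lem:vertical} and
Proposition~\ref{prop:involution}, the space $V_x$ contains $\ker df_x$, and
its image in $T_b\PP^n$ contains a general direction. Hence $V_x=T_xX$, and
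$X$ is rationally elliptic.

To prove uniformity, let $x\in X_b$ be arbitrary, and let $Z$ be the closure
of its equivalence class. Isomorphisms between open subsets of $X$ preserve
classes, so $Z$ is a union of classes.

Assume first that $K_b=0$ or $x\in\PP(K_b)$. Varying $\ell$ in
Proposition~\ref{prop:involution}, we see that $f(Z)$ is dense in $\PP^n$. A
smooth fiber is irreducible, so by Lemma~\ref{lem:vertical} it lies in $Z$ as
soon as it meets $Z$. Thus $Z=X$.

In the remaining case $K_b\ne0$ and $x\notin\PP(K_b)$. Choose
$v\in K_b\setminus\{0\}$, and $y\in X_b$ with $\langle x,y\rangle\ne0$. By
Lemma~\ref{lem:vertical}, all the points $y+\kappa v$, $\kappa\in\CC$, are
equivalent to $x$. So $Z$ contains their limit $v$. The class of $v$ is dense
by the first case, and again $Z=X$.
\end{proof}

\section{Fano threefolds and intersections of three quadrics}
\label{sec:applications}

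\subsection{Hypersurfaces of bidegree $(2,2)$ and Fano threefolds}

\begin{proof}[Proof of Theorem~\ref{applications}(1)]
Project the hypersurface $X$ to $\PP^a$. Suppose that the quadratic form
vanished identically over some point. Its $a$ partial derivatives along the
base would have a common zero in $\PP^b$, since $a\le b$, and this would be a
singular point of $X$. So $X$ is a smooth quadric bundle with $r=b+1\ge3$ and
$d=2r\le3r-1$. Theorem~\ref{main} applies.
\end{proof}

Likewise, a smooth double cover of $\PP^n\times\PP^m$ branched in bidegree
$(2,2)$ is a quadric bundle over $\PP^n$ with $d=2m+2$. Thus
Theorem~\ref{main} also contains \cite[Theorem~1]{Zb} over $\CC$.

\begin{proof}[Proof of Theorem~\ref{applications}(2)]
We use the classification of Mori and Mukai \cite{MM}. A smooth Fano threefold
of Picard number at least two is rational unless it belongs to one of the
families
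\[
 2.1,\quad2.2,\quad2.3,\quad2.5,\quad2.6,\quad2.8,\quad2.11,\quad3.1;
\]
see \cite{AB} and the tables in \cite[Chapter~12]{IP}. The rational ones are
elliptic by \cite{Ban}, and family~$3.1$ is treated in \cite{DKZb}. The
members of families $2.2$, $2.6$, $2.8$ and $2.11$ are conic bundles over
$\PP^2$ with discriminants of degrees $8$, $6$, $6$ and $5$, respectively.
They are covered by Theorem~\ref{main}.

The members of families $2.3$ and $2.5$ are blowups of a smooth quartic double
solid and of a smooth cubic threefold, respectively. These two threefolds are
elliptic \cite{DKZa,KZcubic}, hence rationally elliptic. By
Theorem~\ref{thm:criterion}, it remains to see that they are uniform. On the
cubic, the line joining a given point $x$ to a general point $x'$ has a third
intersection point, distinct from both. The involution centered at that point
is biregular near $x$ and sends it to $x'$. On the quartic double solid,
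\cite[Lemmas~3.1 and~3.2]{DKZa} provide birational involutions $i_p$ with the
following property. For every $x$, the map $i_p$ is biregular near $x$ for
general $p$, and $p\mapsto i_p(x)$ is dominant. This is uniformity.
\end{proof}

\subsection{Intersections of three quadrics}

Let $X\subset\PP^{r+3}$, $r\ge3$, be a smooth complete intersection of three
quadrics. Let $q_a$, $a\in\CC^3$, be the quadratic forms vanishing on $X$, and
write $\mathbb T_xX$ for the embedded tangent space. For a line
$\PP(L)\subset X$ put
\[
 X^L=\{x\in X\mid \mathbb T_xX\cap\PP(L)=\varnothing\}.
\]
Equivalently, $X^L$ is the locus where the linear map
\[
 \phi_x:\CC^3\to L^*,\qquad a\longmapsto\langle x,\cdot\,\rangle_a|_L,
\]
is surjective. The complement of $X^L$ is thus cut out by quadrics. It is the
union of the lines of $X$ that meet $\PP(L)$.

\begin{lemma}\label{lem:lines}
The open sets $X^L$ cover $X$.
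\end{lemma}
\begin{proof}
Fix $x\in X$. The set $Z=X\cap\mathbb T_xX$ is the union of $x$ and the lines
of $X$ through $x$. Since $\Pic X$ is generated by the hyperplane class $H$,
no divisor of $X$ lies in two distinct hyperplanes. Hence $Z$ has codimension
at least two. We must find a line disjoint from $Z$. If $r\ge4$, then $X$ is
covered by lines, and a general deformation of a free line misses $Z$
\cite[II.3.7 and II.3.11]{Kol}.

Let $r=3$. Then $X$ contains infinitely many lines \cite{DM}. They do not
cover $X$, since $-K_X=H$. Suppose they all meet $Z$. Then infinitely many of
them meet one line $\PP(L)\subset Z$, and we get an irreducible surface
$D\sim kH$ swept out by lines meeting $\PP(L)$. It lies in the proper subset
$X\setminus X^L$, which is cut out by quadrics. So $k\in\{1,2\}$.

Blow up $\PP(L)$, with exceptional divisor $E$. Projection from this line is
given by $|H-E|$, and it contracts the strict transform
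$\widetilde D\sim kH-jE$. From $H^3=8$, $H^2E=0$, $HE^2=-1$ and $E^3=1$ we get
\[
 0=(H-E)^2\widetilde D=7k-3j.
\]
This is impossible for $k\in\{1,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{applications}(3)]
We use the classical quadric bundle attached to a line, cf.\ \cite{Bea}. As
$X$ is smooth, the kernel $K_a$ of $q_a$ satisfies
$\PP(K_a)\cap X=\varnothing$ for $a\ne0$. In particular, $\dim K_a\le2$ and
$K_a\cap L=0$. The spaces $L^{\perp_a}/L$ therefore form a vector bundle of
rank $r$ over $\PP^2$, with an induced quadratic form $\bar q$. Locally on
$\PP^2$, the form $q_a$ is the orthogonal sum of $\bar q_a$ and a hyperbolic
form of rank four. So the two forms have the same discriminant, the same
kernels, and the same derivatives on these kernels. The derivatives at a
nonzero $v\in K_a$ are the numbers $q_{a'}(v)$, which are not all zero. Thus
$\bar q$ defines a smooth quadric bundle $X_L\to\PP^2$ with
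$d=r+4\le3r-1$.

The map $\phi_x$ depends only on $x$ modulo $L$. The formula
$x\mapsto(\ker\phi_x,\ x\bmod L)$ defines a morphism from $X^L$ to the open
subset of $X_L$ where $\phi_x$ is surjective. It is an isomorphism. Indeed,
let $(a,\ x\bmod L)$ be a point of that subset. The linear form
$a'\mapsto q_{a'}(x)$ vanishes on $\ker\phi_x=\CC a$. So there is a unique
$v\in L$, depending regularly on $x$, such that
\[
 q_{a'}(x+v)=q_{a'}(x)+2\phi_x(a')(v)=0\qquad\text{for all }a'.
\]
By Lemma~\ref{lem:lines} and Theorem~\ref{thm:bundles}, the variety $X$ is
covered by open subsets of uniform rationally elliptic varieties. It is
therefore uniform and rationally elliptic, and Theorem~\ref{thm:criterion}
applies.
\end{proof}

\medskip

\par\noindent\textit{Remark.}
The degree bound in Theorem~\ref{main} is the limit of our construction. A
cubic basis forces the discriminant to have degree at most $3r-2$ on the
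affine line, and the choice of $p$ accounts for one more zero. We make no
claim for larger degrees or for family~$2.1$. Also, Theorem~\ref{main}(2)
passes from $X$ to the models lying above it. We do not know whether every
smooth projective variety birational to $X$ is algebraically elliptic.

\end{document}
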